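\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{On the cardinality of weakly Lindel\"of normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Ginsburg, and Woods asked in 1978 whether $|X|\leq 2^{wL(X)\psi(X)t(X)}$ for every normal space $X$. We show in ZFC that the answer is negative, and that these three invariants give no bound at all. For every infinite cardinal $\kappa$ there are (1) a collectionwise normal, Fr\'echet, c.c.c.\ space of cardinality $\kappa$ whose points are $G_\delta$, and (2) a homogeneous, perfectly normal, countably tight, c.c.c.\ space of cardinality $\kappa$ with a $G_\delta$-diagonal. The space in (1) is a dense subspace of a Cantor cube, and it has a Baire variant of cardinality $\kappa^{\aleph_0}$. Result (2) comes from an embedding theorem: every normal space is a closed subspace of a normal c.c.c.\ space with the same tightness and pseudocharacter. Under the Product Measure Extension Axiom no uncountable space as in (2) is sequential.

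Separately, we show that weakly Lindel\"of spaces with a rank 2-diagonal can be arbitrarily large, which answers a question of Basile, Bella, and Ridderbos, and that Gotchev's bound $2^{\cont}$ for weakly Lindel\"of spaces with a regular $G_\delta$-diagonal is attained.
\end{abstract}

\maketitle

\section{Introduction.}

For a space $X$, let $wL(X)$ be the least infinite cardinal $\kappa$ such that each open cover of $X$ has a subfamily of size at most $\kappa$ with dense union. This is the \emph{weak Lindel\"of degree} of $X$, and $X$ is \emph{weakly Lindel\"of} when it is countable. Bell, Ginsburg, and Woods~\cite{BGW} proved that $|X|\leq 2^{wL(X)\chi(X)}$ for normal $X$. Since $wL(X)$ is bounded by both the Lindel\"of degree $L(X)$ and the cellularity $c(X)$, their theorem unifies, for normal spaces, the inequalities $|X|\leq 2^{L(X)\chi(X)}$ of Arhangel'ski\u{\i} and $|X|\leq 2^{c(X)\chi(X)}$ of Hajnal and Juh\'asz. In the first of these the character can be replaced by the product $\psi(X)t(X)$ of the pseudocharacter and the tightness (Arhangel'ski\u{\i} and \v{S}apirovski\u{\i}, see~\cite{Juhasz}). In 4.1 of~\cite{BGW} it was asked whether the same replacement can be made in the common generalization; that is, whether every normal space satisfies
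\begin{equation}\tag{$*$}
|X|\leq 2^{wL(X)\psi(X)t(X)}.
\end{equation}

Several partial positive answers are known. Bella and Carlson~\cite{BC} proved $(*)$ for regular spaces having a $\pi$-base of sets with compact closure. They also proved that a weakly Lindel\"of, normal, sequential space of character at most $\cont=2^{\aleph_0}$ has cardinality at most $\cont$. The first result was extended to wider classes, with the closed pseudocharacter in place of $\psi(X)$, in~\cite{BCG} and~\cite{Giacopello}, and the question for normal spaces is recorded as open in~\cite{BCG}. Without normality $(*)$ fails. Example 2.4 in~\cite{BGW} is a zero-dimensional counterexample, Shakhmatov~\cite{Shakhmatov} found arbitrarily large Tychonoff c.c.c.\ spaces with a $G_\delta$-diagonal, and Uspenskij~\cite{Uspenskij} found such spaces that are Fr\'echet and are countable unions of closed discrete sets.

In \S2 we answer the question in the negative. Theorem~\ref{main} gives, for every infinite $\kappa$, a dense subspace of $2^\kappa$ of cardinality $\kappa$ that is collectionwise normal and Fr\'echet and has countable pseudocharacter. Thus $(*)$ fails by an arbitrarily wide margin even when each of normality, $wL(X)=\aleph_0$, and $t(X)=\aleph_0$ is replaced by a much stronger property. A second space in the same theorem is in addition Baire. Both consist of step functions on an ordinal that never return to a value they have left. The use of retractions to prove normality goes back to Corson's work on $\Sigma$-products~\cite{Corson} and was axiomatized by Rojas-Hern\'andez~\cite{Rojas} under the name of monotone retractability; see also~\cite{CK}, and \cite[\S5]{Kalenda} for related retractions on ordinals. The new point is the non-returning condition. It survives the retractions and is compatible with density in the cube, yet it makes every point a $G_\delta$.

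In \S3 we give a second, independent solution. Theorem~\ref{embed} shows that every normal space embeds as a closed set in a normal c.c.c.\ space with no increase in tightness or pseudocharacter. This is a counterpart for normal spaces of the embedding method of~\cite{Shakhmatov}. It follows that $(*)$ fails for homogeneous, perfectly normal spaces with a $G_\delta$-diagonal (Corollary~\ref{perfect}). The construction separates closed sets as in Bing's Example~G~\cite{Bing}, and it controls tightness by the compactness argument of the Arhangel'ski\u{\i}--Pytkeev theorem~\cite[II.1.1]{Arh}. (Normal dense subspaces of products that are not collectionwise normal were studied earlier by Baturov~\cite{Baturov}.) Theorem~\ref{limits} explains why two constructions are needed. A large example of the second kind is never collectionwise normal, and it is consistent, relative to a large cardinal, that none is sequential.

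The bound $2^{wL(X)\chi(X)}$ is also valid for spaces with a regular $G_\delta$-diagonal, by a theorem of Gotchev~\cite{Gotchev}. In \S4 we show that $(*)$ fails in this class too, and we answer questions from~\cite{BBR} and~\cite{BCG} on rank 2-diagonals.

Our notation follows~\cite{Engelking} and~\cite{Juhasz}, and cardinal functions take only infinite values. \emph{Every space considered is Hausdorff.}

\section{A closing-off argument for step functions.}

Our goal in this section is a collectionwise normal Fr\'echet counterexample to $(*)$ (Theorem~\ref{main}). Fix an infinite cardinal $\kappa$ and let $I$ be the set of ordinals $\xi\leq\kappa$. Let $K=2^\omega$ be the Cantor set and let $Q$ be a countable dense subset of $K$. We work in the product $K^I$, which is homeomorphic to $2^\kappa$. Up to the end of the proof of Theorem~\ref{main}, $\cl$ denotes closure in $K^I$. For $A\sse I$, the projection onto $K^A$ is denoted by $\pi_A$.

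Let $\scr{A}$ be the family of countable (possibly finite) subsets of $I$ that contain the point $\kappa$. For $A\in\scr{A}$ define $\rho_A:I\to A$ by
$$\rho_A(\xi)=\min\{a\in A:a\geq\xi\}.$$
This map is non-decreasing and is the identity on $A$. If $B\in\scr{A}$ and $B\sse A$, then $\xi\leq\rho_A(\xi)\leq\rho_B(\xi)$ for all $\xi$, and so $\rho_B\circ\rho_A=\rho_B$. Put
$$r_A(f)=f\circ\rho_A\quad(f\in K^I),\qquad S_A=\{f\in K^I:f\circ\rho_A=f\}.$$
Then $r_A$ is a continuous retraction of $K^I$ onto $S_A$, and $S_B\sse S_A$ whenever $B\sse A$. The map $g\mapsto g\circ\rho_A$ is a homeomorphism of $K^A$ onto $S_A$ with inverse $\pi_A\res S_A$. In particular $S_A$ is metrizable.

We call $f\in K^I$ a \emph{step function} if $f\in S_A$ for some $A\in\scr{A}$. We call $f$ \emph{non-returning} if $f(\eta)=f(\xi)$ whenever $\xi\leq\eta\leq\zeta$ and $f(\xi)=f(\zeta)$. Our two spaces are the following subspaces of $K^I$:
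\begin{align*}
X_\kappa&=\{f\in K^I: f\textup{ is a non-returning step function}\},\\
Y_\kappa&=\{f\in X_\kappa:\textup{ the range of }f\textup{ is a finite subset of }Q\}.
\end{align*}
The fibers of $\rho_A$ are intervals. Hence $g\circ\rho_A\in X_\kappa$ whenever $A\in\scr{A}$ and $g:A\to K$ is one-to-one.

\begin{lemma}\label{basic}
The sets $X_\kappa$ and $Y_\kappa$ are dense in $K^I$, and each is mapped into itself by every $r_A$. Moreover $|X_\kappa|=\kappa^{\aleph_0}$ and $|Y_\kappa|=\kappa$.
\end{lemma}

\begin{proof}
Let $U$ be a non-empty basic open set and choose a finite $A\in\scr{A}$ containing the coordinates on which $U$ depends. As $K$ has no isolated points, $\pi_A[U]$ contains a one-to-one function $g:A\to Q$. Then $g\circ\rho_A\in U\cap Y_\kappa$. This proves density.

If $f$ is non-returning then so is $f\circ\rho_A$, because $\rho_A$ is non-decreasing. Also $f\circ\rho_A\in S_A$, and its range is contained in that of $f$. This proves invariance under $r_A$.

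We have $|\scr{A}|=\kappa^{\aleph_0}$ and $|S_A|=\cont$, so $|X_\kappa|\leq\kappa^{\aleph_0}$. A member of $Y_\kappa$ is determined by its finitely many values and the least elements of the corresponding fibers, so $|Y_\kappa|\leq\kappa$. If $g:A\to Q$ is one-to-one, then $A$ is the set of maxima of the non-empty fibers of $g\circ\rho_A$. Thus distinct sets $A\in\scr{A}$ yield distinct members of $X_\kappa$, and distinct finite sets yield distinct members of $Y_\kappa$. The reverse inequalities follow.
\end{proof}

The next lemma is the reason for the non-returning condition.

\begin{lemma}\label{determine}
For each $f\in X_\kappa$ there exists $A(f)\in\scr{A}$ such that $f\in S_{A(f)}$ and $f$ is the only member of $X_\kappa$ that agrees with $f$ on $A(f)$.
\end{lemma}

\begin{proof}
Choose $B\in\scr{A}$ with $f\in S_B$. For $b\in B$ the fiber $\rho_B^{-1}(b)$ is an interval $[\ell(b),b]$ on which $f$ is constant. Let $A(f)=B\cup\{\ell(b):b\in B\}$. Then $f\in S_B\sse S_{A(f)}$. Suppose $g\in X_\kappa$ agrees with $f$ on $A(f)$. For each $b\in B$ we have $g(\ell(b))=f(b)=g(b)$, so $g$, being non-returning, takes the value $f(b)$ throughout $[\ell(b),b]$. These intervals cover $I$, and therefore $g=f$.
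\end{proof}

We fix such a set $A(f)$ for each $f\in X_\kappa$ and now close off under this assignment.

\begin{lemma}\label{closing}
Let $F_0,F_1\sse X_\kappa$ and $B\in\scr{A}$. There exist $A\in\scr{A}$ with $B\sse A$ and countable sets $D_i\sse F_i$ such that, for $i=0,1$,
\begin{enumerate}
\item $A(g)\sse A$ for all $g\in D_i$, and hence $D_i\sse S_A$;
\item $r_A[F_i]\sse\cl D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0=B$. Given $A_n\in\scr{A}$, the space $K^{A_n}$ is second countable, so there are countable sets $D_{i,n}\sse F_i$ such that $\pi_{A_n}[D_{i,n}]$ is dense in $\pi_{A_n}[F_i]$. Put
$$A_{n+1}=A_n\cup\bigcup\{A(g):g\in D_{0,n}\cup D_{1,n}\}.$$
Let $A=\bigcup_nA_n$ and $D_i=\bigcup_nD_{i,n}$. Then (1) holds.

Let $f\in F_i$. A basic neighborhood of $\pi_A(f)$ in $K^A$ depends on finitely many coordinates. These lie in some $A_n$, so the neighborhood meets $\pi_A[D_{i,n}]$. Hence $\pi_A(f)$ is in the closure of $\pi_A[D_i]$ in $K^A$. The continuous map $h\mapsto h\circ\rho_A$ sends $\pi_A(f)$ to $r_A(f)$ and, by (1), sends $\pi_A[D_i]$ onto $D_i$. Thus $r_A(f)\in\cl D_i$.
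\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal. The spaces $X_\kappa$ and $Y_\kappa$ are zero-dimensional, collectionwise normal, Fr\'echet, and c.c.c., and they have countable extent and countable pseudocharacter. The space $Y_\kappa$ has cardinality $\kappa$. The space $X_\kappa$ is Baire and has cardinality $\kappa^{\aleph_0}$.
\end{theorem}

\begin{proof}
Let $X$ be either of the two spaces. The cardinalities were computed in Lemma~\ref{basic}. As a dense subspace of a Cantor cube, $X$ is zero-dimensional and c.c.c. If $f\in X$, then by Lemma~\ref{determine} the set $\{f\}$ is the preimage in $X$ of a point of the metrizable space $K^{A(f)}$ under $\pi_{A(f)}$. So $\psi(X)=\aleph_0$.

We show that $X$ is normal. Let $F_0,F_1$ be disjoint closed subsets of $X$, and take $A,D_0,D_1$ from Lemma~\ref{closing} with $B=\{\kappa\}$. Since $r_A$ maps $X$ into $X\cap S_A$ and $X\cap\cl D_i\sse F_i$, we have
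$$r_A[F_i]\sse F_i\cap S_A\qquad(i=0,1).$$
The sets $F_0\cap S_A$ and $F_1\cap S_A$ are disjoint and closed in the metrizable space $X\cap S_A$, so they lie in disjoint open subsets $V_0,V_1$ of that space. Then $X\cap r_A^{-1}[V_0]$ and $X\cap r_A^{-1}[V_1]$ are disjoint open subsets of $X$ containing $F_0$ and $F_1$.

To see that $X$ is Fr\'echet, let $F\sse X$ and $f\in X\cap\cl F$. Apply Lemma~\ref{closing} with $F_0=F_1=F$ and $B=A(f)$. Then $f\in S_A$, and so $f=r_A(f)\in\cl r_A[F]\sse\cl D_0$. As $D_0\cup\{f\}$ lies in the metrizable space $S_A$, some sequence in $D_0\sse F$ converges to $f$.

Next let $F$ be a closed discrete subset of $X$, and apply Lemma~\ref{closing} with $F_0=F_1=F$ and $B=\{\kappa\}$. Let $f\in F$ and $g=r_A(f)$. The set $D_0$ is closed in $X$, so $g\in X\cap\cl D_0=D_0$. Now $f$ and $g$ agree on $A$, and $A(g)\sse A$. Lemma~\ref{determine} gives $f=g$. Therefore $F=D_0$ is countable, and $X$ has countable extent. It follows that each discrete family of non-empty closed sets in $X$ is countable. In a normal space a countable discrete family of closed sets can be separated by disjoint open sets, so $X$ is collectionwise normal.

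It remains to show that $X_\kappa$ is Baire. Since $X_\kappa$ is dense in $K^I$, it suffices to show that $X_\kappa$ meets $U\cap\bigcap_nG_n$ whenever $U$ is a non-empty basic open set and the sets $G_n$ are dense and open in $K^I$. As $K^I$ is c.c.c., each $G_n$ contains a dense set $H_n$ that is the union of countably many basic open sets. Choose $A\in\scr{A}$ containing all coordinates on which $U$ and these basic sets depend. Each $\pi_A[H_n]$ is dense and open in the compact space $K^A$. So is $\{g\in K^A:g(a)\neq g(b)\}$, for any two distinct $a,b\in A$. By the Baire category theorem there is a one-to-one function $g\in\pi_A[U]\cap\bigcap_n\pi_A[H_n]$. Then $g\circ\rho_A\in X_\kappa\cap U\cap\bigcap_nH_n$.
\end{proof}

Taking $\kappa>\cont$ answers the question of Bell, Ginsburg, and Woods.

\begin{corollary}\label{answer}
There is no upper bound for the cardinality of normal spaces $X$ with $wL(X)\psi(X)t(X)=\aleph_0$. In particular, $(*)$ fails for some normal space.
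\end{corollary}

Theorem~\ref{main} also shows that the results of~\cite{BC} quoted in \S1 are sharp in two respects. First, a $\pi$-base of sets with compact closure cannot be weakened to the Baire property, even if normality is assumed. Second, the hypothesis $\chi(X)\leq\cont$ in the theorem on sequential spaces can be relaxed neither to $\psi(X)=\aleph_0$ nor to $\chi(X)\leq\cont^+$. Indeed, $X_\kappa$ and $Y_\kappa$ have character $\kappa$, being dense in $2^\kappa$.

Although the character cannot be removed from the bound for normal spaces, it can be moved from the exponent to the base. The proof is that of~\cite{BGW} with different counting. We include it because the spaces $X_\kappa$ attain the resulting bound for every value of the character.

\begin{theorem}\label{base}
If $X$ is normal, then $|X|\leq\chi(X)^{wL(X)\psi(X)t(X)}$. Equality holds for $X=X_\kappa$.
\end{theorem}

\begin{proof}
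Let $\lambda=wL(X)\psi(X)t(X)$ and $\mu=\chi(X)^\lambda$. For each $x\in X$ fix an open neighborhood base $\scr{U}_x$ of size at most $\chi(X)$. A regular space $Z$ satisfies $|Z|\leq d(Z)^{\psi(Z)t(Z)}$, so subsets of $X$ of size at most $\mu$ have closures of size at most $\mu$. We can therefore build an increasing chain $\{F_\alpha:\alpha<\lambda^+\}$ of closed sets of size at most $\mu$ with the following property: if $\scr{V}\sse\bigcup\{\scr{U}_x:x\in F_\alpha\}$, $|\scr{V}|\leq\lambda$, and $\bigcup\scr{V}$ is not dense in $X$, then $F_{\alpha+1}\not\sse\cl(\bigcup\scr{V})$.

The set $F=\bigcup_\alpha F_\alpha$ has size at most $\mu$, and it is closed because $t(X)\leq\lambda$. Suppose $F\neq X$, and choose a non-empty open set $W$ with $F\cap\cl W=\es$. For $x\in F$ pick $U_x\in\scr{U}_x$ disjoint from $W$. By normality there is an open set $O$ with $F\sse O\sse\cl O\sse\bigcup_{x\in F}U_x$. Applying $wL(X)\leq\lambda$ to the cover $\{U_x:x\in F\}\cup\{X\setminus\cl O\}$, we obtain $\scr{V}\sse\{U_x:x\in F\}$ with $|\scr{V}|\leq\lambda$ and $F\sse O\sse\cl(\bigcup\scr{V})$. But $\bigcup\scr{V}$ misses $W$, and $\scr{V}\sse\bigcup\{\scr{U}_x:x\in F_\alpha\}$ for some $\alpha$. This contradicts the choice of $F_{\alpha+1}$. For $X=X_\kappa$ both sides equal $\kappa^{\aleph_0}$.
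\end{proof}

In a hereditarily collectionwise normal space the cellularity equals the spread $s(X)$, so the Hajnal--Juh\'asz inequality $|X|\leq 2^{s(X)\psi(X)}$ rules out a large c.c.c.\ example of countable pseudocharacter in that class. We do not know what happens for the weak Lindel\"of degree.

\begin{question}
Does every hereditarily collectionwise normal space satisfy $(*)$?
\end{question}

\section{Closed embeddings into normal c.c.c.\ spaces.}

We now turn to counterexamples with large closed discrete subsets. They are obtained by attaching to a given space a sequence of discrete layers. Each layer allows arbitrary partitions of the preceding one to be separated, while preventing uncountably many of its points from having pairwise disjoint neighborhoods.

\begin{theorem}\label{embed}
Every infinite normal space $Y$ is a closed subspace of a normal c.c.c.\ space $X$ such that $|X|=|Y|$, $t(X)=t(Y)$, $\psi(X)=\psi(Y)$, and $X\setminus Y$ is a countable union of closed discrete subsets of $X$. If $Y$ is perfectly normal, then so is $X$.
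\end{theorem}

\begin{proof}
We define sets $L_n$ by recursion, starting with $L_0=Y$. Given $L_n$, let $K_n=2^{L_n}$ be the Cantor cube of all functions $p:L_n\to2$. Let $B_n$ be the set of continuous functions $b:K_n\to2$, and put $L_{n+1}=B_n\times\omega$. We regard the sets $L_n$ as pairwise disjoint and let $X=\bigcup_nL_n$. A member of $B_n$ depends on finitely many coordinates, so $|L_n|=|Y|$ for all $n$, and $|X|=|Y|$.

For $x\in L_n$, a finite set $P\sse K_n$, and $k<\omega$, let
$$N(x,P,k)=\{(b,j)\in L_{n+1}:j\geq k\textup{ and }b(p)=p(x)\textup{ for all }p\in P\}.$$
For fixed $x$ these sets form a filter base. They are non-empty because the evaluation $p\mapsto p(x)$ belongs to $B_n$. Declare $U\sse X$ to be open if $U\cap Y$ is open in $Y$ and for each $x\in U$ some set $N(x,P,k)$ is contained in $U$. This defines a topology on $X$.

If $V$ is open in $Y$, then $V\cup(X\setminus Y)$ is open in $X$. So $Y$, with its original topology, is a closed subspace of $X$. Every subset of $B_n\times\{j\}$ is closed in $X$, since it misses $Y$ and misses each $N(x,P,k)$ with $k>j$. Hence $X$ is $T_1$, the set $X\setminus Y$ is a countable union of closed discrete sets, and every subset of $X\setminus Y$ is $F_\sigma$ in $X$. It follows that $Y$ and the points of $X\setminus Y$ are $G_\delta$-sets, so $\psi(X)=\psi(Y)$. It also follows that open sets are $F_\sigma$ in $X$ if they are so in $Y$.

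We show that $X$ is normal. Let $F_0,F_1$ be disjoint closed subsets of $X$. We construct disjoint sets $U_0^n,U_1^n\sse L_n$ with $F_i\cap L_n\sse U_i^n$. Let $U_0^0,U_1^0$ be disjoint open subsets of $Y$ containing $F_0\cap Y$ and $F_1\cap Y$. Given $U_0^n$ and $U_1^n$, let $p_n\in K_n$ be the characteristic function of $U_1^n$, and put
$$U_i^{n+1}=(F_i\cap L_{n+1})\cup\big(\{(b,j)\in L_{n+1}:b(p_n)=i\}\setminus F_{1-i}\big).$$
These two sets are disjoint. Suppose $x\in U_i^n$. Then $p_n(x)=i$ and $x\notin F_{1-i}$. As $F_{1-i}$ is closed, some $N(x,P,k)$ misses it, and then
$$N(x,P\cup\{p_n\},k)\sse U_i^{n+1}.$$
Therefore the sets $U_i=\bigcup_nU_i^n$ are open, and they separate $F_0$ and $F_1$.

To see that $X$ is c.c.c., let $\{O_\alpha:\alpha<\omega_1\}$ be non-empty open sets. Passing to an uncountable subfamily, we may assume they all meet the same $L_n$. Choose $x_\alpha\in O_\alpha\cap L_n$ and $N(x_\alpha,P_\alpha,k_\alpha)\sse O_\alpha$. Since $K_n$ is zero-dimensional, $B_n$ is dense in the cube $2^{K_n}$, and so it is c.c.c.\ in the topology of pointwise convergence. The sets
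$$\{b\in B_n:b(p)=p(x_\alpha)\textup{ for all }p\in P_\alpha\}$$
are non-empty and open in that topology. Thus two of them, with indices $\alpha\neq\beta$, have a common element $b$. Then $(b,j)\in O_\alpha\cap O_\beta$ for $j=\max\{k_\alpha,k_\beta\}$.

Finally, let $\tau=t(Y)$. To prove $t(X)\leq\tau$ it suffices to show that a set $E\sse X$ is closed whenever it contains the closure of each of its subsets of size at most $\tau$. For such a set, $E\cap Y$ is closed in $Y$. So we need only show that if $x\in L_n$ and every $N(x,P,k)$ meets $E$, then $x\in E$. Fix $m\geq1$ and $k<\omega$. For $z=(b,j)\in E\cap L_{n+1}$ with $j\geq k$, the set
$$W_z=\{(p_1,\dots,p_m)\in K_n^m:b(p_l)=p_l(x)\textup{ for }l=1,\dots,m\}$$
is open in $K_n^m$, because $b$ and the evaluation at $x$ are continuous. By our assumption on $x$, these sets cover the compact space $K_n^m$. Choose a finite set $T_{m,k}$ of such points $z$ for which the sets $W_z$ still cover. Then $T_{m,k}$ meets $N(x,P,k)$ whenever $|P|\leq m$. The countable set $T=\bigcup_{m,k}T_{m,k}\sse E$ therefore meets every neighborhood of $x$, and $x\in\cl T\sse E$. Hence $t(X)=t(Y)$.
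\end{proof}

\begin{corollary}\label{perfect}
For every infinite cardinal $\kappa$ there is a homogeneous, zero-dimensional, perfectly normal, countably tight, c.c.c.\ space of cardinality $\kappa$ that is a countable union of closed discrete subsets. In particular, it has a $G_\delta$-diagonal.
\end{corollary}

\begin{proof}
Let $X$ be the space built above from a discrete space $Y$ of cardinality $\kappa$. Then $X$ is a countable union of closed discrete sets. So is $X^2$, and hence every subset of $X^2$ is a $G_\delta$. In the proof of normality we may take $U_0^0,U_1^0$ to be a partition of $Y$, and then $U_0,U_1$ is a partition of $X$. So $X$ is zero-dimensional. Only homogeneity remains.

The set $M_n=\bigcup_{l\geq n}L_l$ is open in $X$, and it is exactly the space that the construction produces from the discrete space $L_n$. Let $x\in L_n$ and $y\in L_m$ be distinct. As $|L_n|=|L_m|$, there is a bijection $L_n\to L_m$ sending $x$ to $y$, and it induces, level by level, a homeomorphism $h:M_n\to M_m$. Choose disjoint clopen subsets $C,C'$ of $X$ with $x\in C\sse M_n$ and $y\in C'\sse M_m$, and let $U=C\cap h^{-1}[C']$. Then $U$ is clopen in $C$ and $h[U]$ is clopen in $C'$. The map that equals $h$ on $U$, equals $h^{-1}$ on $h[U]$, and fixes all other points is a homeomorphism of $X$ sending $x$ to $y$.
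\end{proof}

It is natural to ask for one space with the properties of both Theorem~\ref{main} and Corollary~\ref{perfect}. The next result shows that this is too much to expect. Recall that the Product Measure Extension Axiom (PMEA) asserts that the usual product measure on any cube $2^D$ extends to a $\cont$-additive measure defined on all subsets of $2^D$. Kunen showed that PMEA is consistent if a strongly compact cardinal is (see~\cite{Fleissner}). Part (a) below is standard. Part (b) uses the measure method of Nyikos~\cite{Nyikos}; compare Daniels' theorem on $k'$-spaces~\cite{Daniels}.

\begin{theorem}\label{limits}
Let $X$ be a weakly Lindel\"of normal space that is perfectly normal or has a $G_\delta$-diagonal. Suppose that
\begin{enumerate}
\item[(a)] $X$ is collectionwise Hausdorff, or
\item[(b)] $X$ is sequential and PMEA holds.
\end{enumerate}
Then $X$ has countable extent and $|X|\leq\cont$.
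\end{theorem}

\begin{proof}
A discrete family of non-empty open sets in $X$ is countable. Indeed, cover $X$ by open sets each meeting at most one member of the family, and take a countable subfamily with dense union.

Suppose $D\sse X$ is closed and discrete with $|D|=\aleph_1$. In case (a), normality and the collectionwise Hausdorff property expand $D$ to a discrete family of open sets, which is impossible. In case (b), let $\nu$ be a countably additive extension of the product measure to all subsets of $2^D$. By the Tietze theorem each $p\in2^D$ extends to a continuous function $u_p:X\to[0,1]$. Define a pseudometric on $X$ by
$$d(x,y)=\int|u_p(x)-u_p(y)|\,d\nu(p).$$
By the bounded convergence theorem, $d(x,\cdot)$ is sequentially continuous for each $x$, and hence continuous. Distinct points of $D$ are at distance $1/2$. So the open $d$-balls of radius $1/8$ about the points of $D$ form an uncountable discrete family of open sets, again a contradiction.

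Thus the extent of $X$ is countable. If $X$ has a $G_\delta$-diagonal, then $|X|\leq\cont$ by the theorem of Ginsburg and Woods~\cite{GW} that a space with countable extent and a $G_\delta$-diagonal has cardinality at most $\cont$. If $X$ is perfectly normal, then each discrete subspace is a countable union of closed discrete sets, so $|X|\leq2^{s(X)\psi(X)}=\cont$.
\end{proof}

In particular, under PMEA no uncountable space with the properties of Uspenskij's example is normal. We do not know whether an additional axiom is needed for the cardinality bound in (b).

\begin{question}
Is it consistent that there is a perfectly normal, sequential, weakly Lindel\"of space of cardinality greater than $\cont$?
\end{question}

\section{Diagonals.}

Recall that $X$ has a \emph{regular $G_\delta$-diagonal} if the diagonal of $X^2$ is the intersection of the closures of countably many of its open neighborhoods. It has a \emph{rank 2-diagonal} if there are open covers $\scr{U}_n$, $n<\omega$, such that any two distinct points $x,y$ satisfy $\St(x,\scr{U}_n)\cap\St(y,\scr{U}_n)=\es$ for some $n$. Either condition implies $\psi(X)=\aleph_0$.

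Gotchev~\cite{Gotchev} proved that a weakly Lindel\"of space with a regular $G_\delta$-diagonal has cardinality at most $2^\cont$, and at most $\cont$ if it is first countable. Basile, Bella, and Ridderbos~\cite{BBR} asked whether a weakly Lindel\"of space with a rank 2-diagonal has cardinality at most $\cont$. This is true for Baire spaces~\cite{BBR} and for normal spaces~\cite{BS}, and in~\cite{BCG} it is asked whether at least $2^\cont$ is a bound in general. Both answers are negative. Our space is a modification of Example 2.4 in~\cite{BGW}, and it is essentially that example when all the filters below are the cofinite filter.

\begin{theorem}\label{diagonal}
For every infinite cardinal $\kappa$ there is a zero-dimensional, countably tight, weakly Lindel\"of space $Z$ of cardinality $\kappa$ with a rank 2-diagonal. If $\kappa\leq2^\cont$, then $Z$ can be chosen to have a regular $G_\delta$-diagonal as well.
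\end{theorem}

\begin{proof}
Let $Q=\{q_j:j<\omega\}$ and $E$ be disjoint countable dense subsets of $K=2^\omega$. For $x\in K$, let $J_n(x)$ be the cylinder of all points that agree with $x$ on the first $n$ coordinates, and let $R_n(x)=J_n(x)\setminus J_{n+1}(x)$. The sets $R_n(x)$ are cylinders that partition $K\setminus\{x\}$, and every cylinder omitting $x$ lies in one of them. Choose free ultrafilters $\scr{F}_\alpha$ on $\omega$ for $\alpha<\kappa$, pairwise distinct if $\kappa\leq2^\cont$.

Let $Z=E\cup(Q\times\kappa)$, and define $p:Z\to K$ by $p(e)=e$ and $p(q,\alpha)=q$. We call the sets $Q\times\{\alpha\}$ \emph{columns}. The basic neighborhoods of $(q,\alpha)$ and of $e\in E$ are, respectively,
\begin{align*}
V(q,\alpha,B)&=\Big(\{q\}\cup\bigcup_{n\in B}(R_n(q)\cap Q)\Big)\times\{\alpha\}&&(B\in\scr{F}_\alpha),\\
W(e,n,F)&=p^{-1}[J_n(e)]\setminus(Q\times F)&&(n<\omega,\ F\in[\kappa]^{<\omega}).
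\end{align*}
Note that $V(q,\alpha,\omega\setminus n)=(J_n(q)\cap Q)\times\{\alpha\}$. It follows that $p$ is continuous and that the columns and the basic neighborhoods are clopen. So $Z$ is Hausdorff and zero-dimensional.

The columns are countable and open, so the tightness is countable at their points. Suppose $e\in E$ and $e\in\cl S\setminus\cl(S\cap E)$. Then for each $n$ the set $S\cap p^{-1}[J_n(e)]$ meets infinitely many columns. Choosing one point for each $n$, all in different columns, we get a sequence in $S$ converging to $e$. As $E$ is countable, $t(Z)=\aleph_0$.

Let $\scr{U}$ be an open cover of $Z$. For each $e\in E$ choose $W(e,n_e,F_e)$ inside a member of $\scr{U}$, and let $C=\bigcup_eF_e$. Some countable $\scr{V}\sse\scr{U}$ covers the countable set $Q\times C$ and all the sets $W(e,n_e,F_e)$. Every non-empty open set contains a set $(J\cap Q)\times\{\alpha\}$ with $J$ a cylinder. If $\alpha\in C$, this set is covered by $\scr{V}$. Otherwise it meets $W(e,n_e,F_e)$ for any $e\in J\cap E$. Thus $\bigcup\scr{V}$ is dense, and $Z$ is weakly Lindel\"of.

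For $e\in E$ and $n<\omega$, choose a cylinder $J(e,n)$ with $e\in J(e,n)\sse J_n(e)\setminus\{q_0,\dots,q_n\}$. Define open covers
$$\scr{U}_n=\{(J_n(q)\cap Q)\times\{\alpha\}:q\in Q,\ \alpha<\kappa\}\cup\{p^{-1}[J(e,n)]:e\in E\}.$$
Let $x,y\in Z$ be distinct. If $p(x)\neq p(y)$, take $n$ with $J_n(p(x))\cap J_n(p(y))=\es$. The preimages of these two cylinders are disjoint open sets containing $\St(x,\scr{U}_n)$ and $\St(y,\scr{U}_n)$, and no member of $\scr{U}_n$ meets both. If $p(x)=p(y)$, then $x=(q_n,\alpha)$ and $y=(q_n,\beta)$ for some $n$ and some $\alpha\neq\beta$. No $J(e,n)$ contains $q_n$, so $\St(x,\scr{U}_n)$ and $\St(y,\scr{U}_n)$ lie in different columns. Hence $Z$ has a rank 2-diagonal.

Now suppose the ultrafilters are distinct. In the last case choose $B\in\scr{F}_\alpha\setminus\scr{F}_\beta$. No member of $\scr{U}_n$ meets both $V(q_n,\alpha,B)$ and $V(q_n,\beta,\omega\setminus B)$, since a member of the first kind lies in one column and each $J(e,n)$ lies in a single $R_l(q_n)$. So in either case there is an $n$ such that $(x,y)$ is not in the closure of $\bigcup\{U\times U:U\in\scr{U}_n\}$. Therefore $Z$ has a regular $G_\delta$-diagonal.
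\end{proof}

The case $\kappa=2^\cont$ shows that Gotchev's bound is attained and that $(*)$ fails for spaces with a regular $G_\delta$-diagonal. It also separates two diagonal conditions. A space has a \emph{strong rank 2-diagonal} if there are open covers $\scr{U}_n$ with $\bigcap_n\cl\St(\St(x,\scr{U}_n),\scr{U}_n)=\{x\}$ for all $x$. This implies a regular $G_\delta$-diagonal, and it is noted in~\cite{BBR} and~\cite{Gotchev} that no counterexample to the converse was known.

\begin{corollary}
There is a zero-dimensional space with a regular $G_\delta$-diagonal and no strong rank 2-diagonal.
\end{corollary}

\begin{proof}
Take $Z$ from Theorem~\ref{diagonal} with $\kappa=2^\cont$, and suppose that covers $\scr{U}_n$ witness a strong rank 2-diagonal. Choose countable families $\scr{V}_n\sse\scr{U}_n$ with dense union, and let $\scr{V}_n(x)$ consist of the members of $\scr{V}_n$ that meet $\St(x,\scr{U}_n)$. Then
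$$x\in\cl\Big(\bigcup\scr{V}_n(x)\Big)\sse\cl\St(\St(x,\scr{U}_n),\scr{U}_n)$$
for all $x$ and $n$. Hence $x\mapsto\langle\scr{V}_n(x):n<\omega\rangle$ is one-to-one and $|Z|\leq\cont$, a contradiction.
\end{proof}

The spaces in Corollary~\ref{perfect} are normal but are only shown to have a $G_\delta$-diagonal, while the large spaces in Theorem~\ref{diagonal} are not normal, by~\cite{BS}. This leaves the following.

\begin{question}
Does every weakly Lindel\"of normal space with a regular $G_\delta$-diagonal have cardinality at most $\cont$?
\end{question}

\end{document}
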